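\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\vspc}{\vspace{.15in}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vspc\noindent{\sc #1:}}

\begin{document}
\title{Simple Vertex Operator Algebras as\\ Deformations of Shifted Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\sc Abstract:} We prove that every simple vertex operator algebra has a
unique filtration whose associated graded algebra is simple, self-dual and
of CFT-type, with the original weights recovered by a shift. Neither
rationality, cofiniteness nor a conformal vector is needed. We determine
exactly when the algebra is isomorphic to this degeneration, and we construct
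simple vertex operator algebras, of every central charge, which have no
conformal vector of CFT-type.

\section{Introduction}

Dong and Mason \cite{DM} showed how to produce vertex operator algebras
which have states of negative weight, or a degenerate vacuum, or which fail
to be self-dual. One starts with a well-behaved theory and replaces its
Virasoro element $\omega$ by $\omega+L(-1)h$, where $h$ has weight one. The
fields do not change, but $L(0)$ becomes $L(0)-h(0)$. Their paper closes by
asking whether shifting accounts for all pathologies of this kind, and makes
the question precise for simple rational algebras.

\vspc
Here we answer the question for the class of all simple vertex operator
algebras. The answer is no as it stands, and yes after a canonical
degeneration. Let us say that a vertex algebra $W$ has \emph{strong CFT-type}
if it is M\"obius covariant and
\[
W=\C\vac\oplus W_{1/2}\oplus W_1\oplus W_{3/2}\oplus\cdots,
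\qquad L(1)W_1=0 .
\]
For a simple vertex operator algebra of CFT-type, the last condition is
self-duality \cite{L1}. We prove the following.
\begin{enumerate}
\item[(1)] Every simple vertex operator algebra $V$ has exactly one
filtration for which $W=\mathrm{gr}\,V$ is simple and of strong CFT-type.
The weights of $V$ are the eigenvalues of $L(0)-D$ on $W$, where $D$ is a
semisimple derivation (Theorem 4.1).
\item[(2)] $V$ is a shift of a theory of strong CFT-type if and only if
$V\cong W$, and this holds if and only if a certain linear form on $V_1$
vanishes on the radical of a certain bilinear form (Theorem 5.2).
\item[(3)] For each $c\in\C$ there are infinitely many simple vertex
operator algebras of central charge $c$ which have no conformal vector of
CFT-type, whether obtained by a shift or not (Theorem 6.3).
\end{enumerate}
Statement (1) is the main result. It holds for complex gradings and makes no
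use of $\omega$. Thus any simple vertex algebra with a reasonable grading,
which is to say a scaling symmetry, acquires M\"obius symmetry and positive
half-integral weights in the limit. In (2) we do not ask that $h$ be primary,
as \cite{DM} does. That condition already fails when one undoes a shift of a
lattice theory, because $L_h(1)h=-2(h,h)\vac$.

\vspc
We comment on earlier work. Mason and Yamskulna \cite{MY} studied the weight
zero space of self-dual shifted theories, and they introduced the bilinear
form in (2) in that setting. Moriwaki \cite{M} proved that the conformal
vectors of strong CFT-type on a simple vertex algebra are conjugate. The
closest results are those of Wang and Yang \cite{WY} and Sun and Yang
\cite{SY}. For $V$ simple and already of CFT-type, Theorem 3.9 of \cite{SY}
shows that the linear condition in (2) yields a self-dual shift with
half-integral weights. Proposition 3.2 of \cite{SY}, which rests on
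\cite{WY}, deduces that condition from modular invariance when $V$ is also
regular. So for such $V$ this part of (2) is theirs. We know of no earlier
structure theorem for arbitrary simple $V$, and no earlier examples as in (3).

\vspc
The method is to read off weights from the behavior of fields at infinity.
In a theory of strong CFT-type, a quasiprimary field of weight $\Delta$
decays like $z^{-2\Delta}$. In Section 2 we find a substitute for the vacuum
at infinity in any graded vertex algebra, and we use the rate of decay to
\emph{define} new weights. Section 3 contains the two facts which make this
work. One is a splitting of the two-point function, modeled on the Jordan
splitting of Hermitian forms over a discrete valuation ring. The other is an
inequality for three-point functions. Sections 4--6 prove (1)--(3).

\vspc
The examples in (3) are not rational, and we do not settle the question of
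\cite{DM} for rational algebras without further hypotheses. Section 7
describes precisely what remains.

\section{$\C$-graded Vertex Algebras}

For generalities on vertex algebras see \cite{LL}. We write
$Y(a,z)=\sum_n a(n)z^{-n-1}$ and $Ta=a(-2)\vac$. An ideal is a subspace
stable under $T$ and all modes $a(n)$.

\head{Definition} A \emph{graded vertex algebra} is a vertex algebra
$V=\bigoplus_{r\in\C}V_r$ with $\vac\in V_0$ and
$a(n)V_s\subseteq V_{r+s-n-1}$ for $a\in V_r$, such that
\begin{equation}\label{fin}
\dim\bigoplus_{\mathrm{Re}(r)\le N}V_r<\infty\quad\mbox{for all }N .
\end{equation}
We write $\wt a=r$ for $a\in V_r$, and $L(0)$ for the grading operator. If
$T$ and $L(0)$ are the modes $\omega(0)$ and $\omega(1)$ of a Virasoro
element $\omega\in V_2$, then $V$ is a \emph{$\C$-graded vertex operator
algebra}. This includes the usual vertex operator algebras and all the
shifted lattice theories of \cite{DM}.

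\vspc
We call $V$ \emph{M\"obius covariant} if there is an operator $L(1)$ of
weight $-1$ with $[L(1),T]=2L(0)$ and
\begin{equation}\label{mob}
[L(1),Y(a,z)]=Y\big((L(1)+2zL(0)+z^2T)a,z\big).
\end{equation}
A state killed by $L(1)$ is \emph{quasiprimary}. We say that $V$ has
\emph{strong CFT-type} if, in addition, its weights lie in
$\frac12\Z_{\ge0}$, $V_0=\C\vac$ and $L(1)V_1=0$.

\head{Definition} An \emph{augmentation} of $V$ is a linear form $\ep$ which
vanishes on $V_r$ for $r\ne0$ and satisfies
\[
\ep(\vac)=1,\qquad \ep(a(-1)b)=\ep(a)\ep(b),\qquad
\ep(a(n)b)=0\quad(n\le-2).
\]
In particular $\ep T=0$.

\head{Lemma 2.1} Every nonzero graded vertex algebra has an augmentation.

\head{Proof} We first show that $V\neq C_2(V)$, a fact due to Li \cite{L3}
for integral gradings. For $m\ge0$, let $\Omega_m$ be the space of linear
forms $\phi$ with $\phi\circ a(-k-1)=0$ for all $a\in V$ and all $k>m$. By
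(\ref{fin}), a form supported on a single $V_r$ lies in some $\Omega_m$. Let
$m$ be least with $\Omega_m\ne0$, and suppose that $m\ge1$. Choose
$\phi\in\Omega_m$ and $a\in V$ with $\psi=\phi\circ a(-m-1)\ne0$.

By the commutator formula, $\phi\circ[a(-i-1),b(-k-1)]=0$ whenever $i\ge 0$
and $k\ge m$. Hence $\phi\circ a(-i-1)b(-k-1)=0$ for $i\ge0$ and $k>m$. Now
apply $\phi$ to
\[
(a(-1)b)(-2m-1)=\sum_{i\ge0}\big(a(-i-1)b(i-2m-1)+b(-2m-2-i)a(i)\big).
\]
The left side gives $0$, and on the right only $a(-m-1)b(-m-1)$ survives.
So $\psi\circ b(-k-1)=0$ for all $b$ and all $k\ge m$. That is,
$\psi\in\Omega_{m-1}$, a contradiction. Thus $\Omega_0\ne0$.

It follows that $R=V/C_2(V)$ is a nonzero graded commutative algebra under
$a(-1)b$ \cite{Z}. By (\ref{fin}), the elements of $R_r$ are nilpotent if
$r\ne0$ and $\mathrm{Re}(r)\le0$. The ideal $J$ generated by the $R_r$,
$r\ne0$, meets $R_0$ in $\sum_{r\neq 0}R_rR_{-r}$, which therefore consists
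of nilpotent elements. So $R/J$ is a nonzero finite-dimensional commutative
algebra, and any of its characters gives an augmentation. $\Box$

\section{Correlation Functions}

In this Section $V$ is a simple graded vertex algebra and $\ep$ is an
augmentation. Set
\[
\la a,b\ra_z=\ep(Y(a,z)b)\in\C[z^{-1}].
\]
For homogeneous $a,b$ this is a multiple of $z^{-\wt a-\wt b}$.
Skew-symmetry and $\ep T=0$ give
\begin{equation}\label{ses}
\la a,b\ra_z=\la b,a\ra_{-z},\qquad
\la Ta,b\ra_z=\partial_z\la a,b\ra_z=-\la a,Tb\ra_z .
\end{equation}

\head{Lemma 3.1} If $\la a,b\ra_z=0$ for all $a\in V$, then $b=0$.

\head{Proof} The states $b$ with this property form a $T$-stable subspace
by (\ref{ses}). It is stable under all modes, because $a(m)c(n)b$ is a
linear combination of states $v(k)b$ (\cite{LL}, Proposition 4.5.7). So it
is an ideal, and it does not contain $\vac$. $\Box$

\vspc
We write $f=O(z^{-s})$ if $f$ involves only powers $z^{-j}$ with $j\ge s$.
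For integers $d\geq 0$ put
\[
P^d=\{a\in V\mid \la a,b\ra_z=O(z^{-d})\mbox{ for all }b\in V\}.
\]
These are graded subspaces, with $P^0=V$ and $P^1=\ker\ep$. By Lemma 3.1
their intersection is zero. Let $(a,b)_d$ be the coefficient of $z^{-d}$ in
$\la a,b\ra_z$, and let $(d)_k=d(d+1)\cdots(d+k-1)$. For $q\in P^d$ we have
\begin{equation}\label{lead}
\la q,T^kq'\ra_z=(d)_k\,(q,q')_d\,z^{-d-k}+O(z^{-d-k-1}).
\end{equation}

\head{Lemma 3.2} There are finite-dimensional graded subspaces
$Q_d\subseteq P^d$, with $Q_0=\C\vac$, such that $(\ ,\ )_d$ is
nondegenerate on $Q_d$ and
\begin{equation}\label{split}
V=\C\vac\oplus\bigoplus_{d\ge1}\C[T]Q_d .
\end{equation}
The summands are mutually orthogonal for $\la\ ,\ \ra_z$, and for $d\ge1$
the map $\C[T]\otimes Q_d\to V$ is injective. In particular $\ker T=\C\vac$.

\head{Proof} Suppose that for some $d\ge1$ we have an orthogonal
decomposition
\[
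V=\C\vac\oplus\C[T]Q_1\oplus\cdots\oplus\C[T]Q_{d-1}\oplus V^{(d)},
\]
with $V^{(d)}\subseteq P^d$ graded and $T$-stable. For $d=1$ we can take
$V^{(1)}=\ker\ep$. The form $(\ ,\ )_d$ is symmetric or skew, and it pairs
$V_r$ with $V_{d-r}$. By (\ref{fin}), its radical on $V^{(d)}$ is a graded
subspace of finite codimension. Let $Q_d$ be a graded complement, and put
\[
V^{(d+1)}=\{v\in V^{(d)}\mid \la Q_d,v\ra_z=0\}.
\]
This is graded, $T$-stable and orthogonal to $\C[T]Q_d$. It lies in the
radical of $(\ ,\ )_d$ on $V^{(d)}$ and is orthogonal to the earlier
summands, so $V^{(d+1)}\subseteq P^{d+1}$.

Consider the map
\[
\C[T]\otimes Q_d\to\mathrm{Hom}(Q_d,z^{-d}\C[z^{-1}]),\qquad
w\mapsto\la\,\cdot\,,w\ra_z .
\]
In weight $r$ it is a map of finite-dimensional spaces
\[
\bigoplus_{k\ge0}T^k\otimes(Q_d)_{r-k}\longrightarrow
\bigoplus_{k\ge0}\big((Q_d)_{d+k-r}\big)^*z^{-d-k}.
\]
By (\ref{lead}) it is block triangular with invertible diagonal blocks, and
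hence bijective. Therefore $\C[T]\otimes Q_d$ embeds in $V$, and
$V^{(d)}=\C[T]Q_d\oplus V^{(d+1)}$. This completes the inductive step.
Since $V_r$ is finite-dimensional, $P^d\cap V_r=0$ for large $d$, and
(\ref{split}) follows. $\Box$

\head{Lemma 3.3} Let $a_i\in P^{d_i}$ ($i=1,2,3$) be homogeneous, and
suppose that
\[
f=\ep\big(Y(a_1,z_1)Y(a_2,z_2)Y(a_3,z_3)\vac\big)\ne0 .
\]
Then $\sum\wt a_i$ is an integer, and $\sum\wt a_i\ge\frac12\sum d_i$. If
equality holds, then
\begin{equation}\label{ward}
\sum_i(z_i^2\partial_{z_i}+d_iz_i)f=0 .
\end{equation}

\head{Proof} The series $f$ is homogeneous of degree $-\sum\wt a_i$. Take
$M$ large and put $\delta=\prod_{i<j}(z_i-z_j)^M$. Since $f$ lies in the
field $\C((z_1))((z_2))((z_3))$, the series $g=\delta f$ is nonzero. By
locality, $g$ is unchanged if we permute the three operators. Putting
$Y(a_i,z_i)$ last shows that $g$ has no negative powers of $z_i$, so $g$ is
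a polynomial. Putting it first shows that $g$ has degree at most
$e_i=2M-d_i$ in $z_i$. Finally, $\ep T=0$ and $T\vac=0$ give
$\sum_i\partial_{z_i}g=0$.

The polynomials in $z$ of degree at most $e$ form a finite-dimensional
$sl_2$-module under $\partial_z$, $2z\partial_z-e$ and
$z^2\partial_z-ez$. So $g$ is a lowest weight vector in a tensor product of
three such modules. Its weight
\[
2\deg g-\sum e_i=\sum d_i-2\sum\wt a_i
\]
is therefore at most $0$. If it equals $0$ then $g$ is invariant, so
$\sum(z_i^2\partial_{z_i}-e_iz_i)g=0$. Together with
$\sum z_i^2\partial_{z_i}\delta=2M(\sum z_i)\delta$, this gives
(\ref{ward}). $\Box$

\section{The Canonical Degeneration}

By a \emph{filtration} of a graded vertex algebra $V$ we mean a chain of
graded subspaces $V=F^0\supseteq F^{1/2}\supseteq F^1\supseteq\cdots$ with
zero intersection, such that
\begin{equation}\label{mult}
a(n)b\in F^{\Delta+\Delta'-n-1}\qquad
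(a\in F^\Delta,\ b\in F^{\Delta'},\ n\in\Z).
\end{equation}
Here $F^\Delta=V$ for $\Delta<0$. The chain is finite on each $V_r$. The
vertex algebra axioms are homogeneous for the degrees in (\ref{mult}), so
\[
W=\mathrm{gr}\,V=\bigoplus_\Delta W_\Delta,\qquad
W_\Delta=F^\Delta/F^{\Delta+1/2},
\]
is a vertex algebra. We grade it by $\Delta$. It also inherits the old
weights from $V$. Let $D$ act on the image of $F^\Delta\cap V_r$ as the
scalar $\Delta-r$. Then $D$ is a semisimple derivation of $W$, and the old
weights are the eigenvalues of the shifted operator $L(0)-D$.

\head{Theorem 4.1} Let $V$ be a simple graded vertex algebra. There is
exactly one filtration of $V$ for which $W=\mathrm{gr}\,V$ is simple and of
strong CFT-type. The derivation $D$ commutes with $T$, $L(0)$ and $L(1)$,
and
\[
\sum_r(\dim V_r)q^r=\mathrm{Tr}_W\,q^{L(0)-D}.
\]

\head{Proof} Fix an augmentation $\ep$ and subspaces $Q_d$ as in Lemma 3.2.
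Define
\[
F^\Delta=\bigoplus_{d/2+k\ge\Delta}T^kQ_d ,
\]
where only $k=0$ occurs when $d=0$. Clearly $TF^\Delta\subseteq
F^{\Delta+1}$. By orthogonality, (\ref{lead}) and the nondegeneracy of
$(\ ,\ )_d$ on $Q_d$, we have the criterion
\begin{equation}\label{crit}
v\in F^\Delta\iff \la q,v\ra_z=O(z^{-\Delta-d/2})
\mbox{ for all $d\ge0$ and $q\in Q_d$}.
\end{equation}
If $v\in P^e$ and $q\in Q_d$, then $\la q,v\ra_z=O(z^{-\max(d,e)})$. Hence
\begin{equation}\label{PF}
P^e\subseteq F^{e/2}.
\end{equation}

We check (\ref{mult}). Because $(Ta)(n)=-na(n-1)$ and
$a(n)Tb=Ta(n)b+na(n-1)b$, we may assume that $a\in Q_{d_1}$ and
$b\in Q_{d_2}$ are homogeneous. Let $q\in Q_d$ be homogeneous. Then
$\la q,a(n)b\ra_z$ is a multiple of $z^{-(\wt q+\wt a+\wt b-n-1)}$. If it
is nonzero, then so is the three-point function of $q,a,b$, and Lemma 3.3
gives
\[
\wt q+\wt a+\wt b\ge(d+d_1+d_2)/2 .
\]
By (\ref{crit}), $a(n)b\in F^{(d_1+d_2)/2-n-1}$, as required.

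\vspc
Next we show that $W$ is simple. Let $\bar Q_d$ be the image of $Q_d$ in
$W_{d/2}$. Then $W_\Delta=\bigoplus_{d/2+k=\Delta}T^k\bar Q_d$ is
finite-dimensional, and $W_0=\C\vac$. Let $\bar\ep$ be the projection onto
$W_0$, and use it to define $\la\ ,\ \ra_z$ on $W$. A correlation function
of states in $W_{\Delta_1},\dots,W_{\Delta_k}$ is the part of degree
$-\sum\Delta_i$ of the correlation function of their representatives in
$V$. In particular, for $q\in\bar Q_d$ and $q'\in\bar Q_e$,
\begin{equation}\label{two}
\la q,T^kq'\ra_z=\delta_{d,e}\,(d)_k\,(q,q')_d\,z^{-d-k}.
\end{equation}
So no nonzero state of $W$ is orthogonal to every $\bar Q_d$. Let $w\ne0$
lie in an ideal of $W$, and let $w_\Delta$ be its component of highest
weight. Choose $q\in\bar Q_d$ with $\la q,w_\Delta\ra_z\ne0$, and put
$n=\Delta+d/2-1$. Then $q(n)w=q(n)w_\Delta$ is a nonzero multiple of
$\vac$. Thus $W$ is simple.

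\vspc
Now define $L(1)$ on $W$ by
\[
L(1)T^kq=k(d+k-1)T^{k-1}q\qquad(q\in\bar Q_d).
\]
Then $[L(1),T]=2L(0)$, and $L(1)$ kills $W_1=\bar Q_2$. It commutes with $D$
because the $Q_d$ are graded subspaces of $V$. From (\ref{two}) we obtain
\begin{equation}\label{adj}
\la q,L(1)w\ra_z=-(z^2\partial_z+dz)\la q,w\ra_z\qquad
(q\in\bar Q_d,\ w\in W).
\end{equation}
Differentiating (\ref{mob}) for $a$ gives (\ref{mob}) for $Ta$. So it is
enough to prove it for $a\in\bar Q_{d_1}$, where it asserts the vanishing of
\[
K(x)=[L(1),Y(a,x)]-(x^2\partial_x+d_1x)Y(a,x).
\]
Using $[T,L(1)]=-2L(0)$ and $[L(0),Y(a,x)]=(x\partial_x+d_1/2)Y(a,x)$, we
find that $[T,K(x)]=\partial_xK(x)$. So it is enough to prove that
$K(x)b=0$ for $b\in\bar Q_{d_2}$. For $q\in\bar Q_d$, equation (\ref{adj})
gives
\[
\la q,K(x)b\ra_z=-(z^2\partial_z+dz+x^2\partial_x+d_1x)\,
\bar\ep\big(Y(q,z)Y(a,x)b\big).
\]
We may assume that $q,a,b$ have homogeneous representatives in
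$Q_d,Q_{d_1},Q_{d_2}$. Let $f$ be the three-point function of these
representatives. Then $\bar\ep(Y(q,z)Y(a,x)b)$ equals $f(z,x,0)$ if $f$ has
degree $-(d+d_1+d_2)/2$, and is zero otherwise. In the first case
(\ref{ward}) applies. So $\la q,K(x)b\ra_z=0$ in both cases, whence
$K(x)b=0$. We have shown that $W$ has strong CFT-type. The character
formula holds because the filtration is finite on each $V_r$.

\vspc
It remains to prove uniqueness. First, $\ep$ is the only augmentation of
$V$. Indeed, if $v\in V_0\cap\ker\ep$ then $v\in F^{1/2}$, so
$v(-1)^k\vac\in F^{k/2}\cap V_0=0$ for large $k$. Hence every augmentation
kills $v$.

Let $E$ be another filtration for which $W'=\mathrm{gr}_EV$ is simple and of
strong CFT-type. The map $V\to E^0/E^{1/2}=\C$ is an augmentation, so it
equals $\ep$. The states of positive weight in $W'$ form an $sl_2$-module
with positive lowest weights. Hence $W'$ is spanned by states $T^kq$ with
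$q$ quasiprimary. Quasiprimary states of different weights are orthogonal,
as we see by applying the augmentation to $L(1)Y(q,z)q'$ and using
(\ref{mob}). By Lemma 3.1 and (\ref{ses}), each nonzero state in $W'_\Delta$
therefore pairs nontrivially with a quasiprimary state of some weight
$\Delta'\le\Delta$.

Take $0\ne a\in P^d$, and let $\Delta$ be maximal with $a\in E^\Delta$.
By the last remark there are $\Delta'\le\Delta$ and $b\in E^{\Delta'}$ such
that $z^{-\Delta-\Delta'}$ occurs in $\la a,b\ra_z$. Thus $d\le2\Delta$.
This shows that $Q_d\subseteq E^{d/2}$. Since $TE^\Delta\subseteq
E^{\Delta+1}$ by (\ref{mult}), we get $F^\Delta\subseteq E^\Delta$.

Conversely, let $v\in E^\Delta$ and $q\in Q_d\subseteq E^{d/2}$. By
(\ref{mult}), $q(n)v\in E^{1/2}=\ker\ep$ whenever $n+1<\Delta+d/2$. So
$v\in F^\Delta$ by (\ref{crit}). This completes the proof of the
Theorem. $\Box$

\head{Corollary 4.2} A simple graded vertex algebra has a unique
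augmentation. Every grading-preserving automorphism $g$ of $V$ fixes it and
preserves $F$, and
\[
\sum_r\mathrm{Tr}(g|V_r)q^r=\mathrm{Tr}_W\,g\,q^{L(0)-D}.\qquad\Box
\]

Thus no graded trace can distinguish a simple vertex operator algebra from a
shifted theory. From now on, $\ep$, $F$ and $W$ denote the canonical objects
attached to $V$.

\section{Shifted Theories}

Let $V$ be a simple $\C$-graded vertex operator algebra. For $u,v\in V_1$
set
\[
B(u,v)=\ep(u(1)v),\qquad \ell(u)=\ep(L(1)u).
\]
By (\ref{ses}), $B$ is symmetric. Applying Corollary 4.2 to the
automorphisms $e^{tu(0)}$ shows that $\ep\circ u(0)=0$. Hence
\begin{equation}\label{rad}
V_1\subseteq P^2,\qquad \rad B=V_1\cap P^3 .
\end{equation}

\head{Lemma 5.1} If $v\in V_r$, $r\ne1$ and $v(0)=0$, then
$v\in TV+\C\vac$.

\head{Proof} By skew-symmetry, $0=v(0)\omega=(r-1)Tv-T^2w$ for some
$w\in V$. Now use $\ker T=\C\vac$. $\Box$

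\head{Theorem 5.2} The following are equivalent:
\begin{enumerate}
\item[(a)] there is $h\in V_1$ such that $\omega+L(-1)h$ is a Virasoro
element which gives $V$ strong CFT-type;
\item[(b)] $V\cong W$ as vertex algebras;
\item[(c)] $\ell$ vanishes on $\rad B$.
\end{enumerate}

\head{Proof} We begin with two observations. Since $\ep(\omega)=0$ and
$\ep T=\ep L(0)=0$, we have $\omega\in P^3\subseteq F^{3/2}$. So its
decomposition (\ref{split}) has the form
\[
\omega=q+p+Tv,\qquad q\in Q_3\cap V_2,\quad
p\in\bigoplus_{d\ge4}Q_d\cap V_2,\quad v\in V_1 .
\]
By (\ref{PF}) and (\ref{rad}), $p+Tv\in F^2$. For $u\in\rad B$ we have
$\la p,u\ra_z=0$, since it is both a multiple of $z^{-3}$ and $O(z^{-4})$.
Also $\la Tv,u\ra_z=\partial_z(B(v,u)z^{-2})=0$. Hence
$\ell(u)=(\omega,u)_3=(q,u)_3$. The form $(\ ,\ )_3$ pairs $Q_3\cap V_2$
perfectly with $Q_3\cap V_1$, which lies in $\rad B$. Therefore
\emph{(c) holds if and only if $q=0$}.

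Secondly, suppose that $\nu\in\bar Q_4$ satisfies $\nu(0)=T$ on $W$. By
(\ref{mob}), $[L(1),\nu(n)]=(2-n)\nu(n+1)$. Taking $n=0$ and then $n=1$
gives $\nu(1)=L(0)$ and $\nu(2)=L(1)$. So $\nu(2)\nu=0$ and
$\nu(3)\nu\in\C\vac$, and \emph{$\nu$ is a Virasoro element which induces
the M\"obius structure of $W$}.

\vspc
Assume (a). The new grading operator $L(0)-h(0)$ commutes with $L(0)$. The
sums of its eigenspaces with eigenvalue at least $\Delta$ therefore form a
filtration, whose associated graded algebra is $V$ itself. By uniqueness
this filtration is $F$, and (b) follows.

Assume (b). Some state of $W$ has zero mode $T$, and then so does its
component in $W_2=\bar Q_4\oplus T\bar Q_2$. Derivatives have trivial zero
mode, so by the second observation $W$ is a $\C$-graded vertex operator
algebra. The class of $\omega$ in $W_{3/2}$ is $\bar q$. Its zero mode is
the map $W_\Delta\to W_{\Delta+1/2}$ induced by $T$, which vanishes because
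$TF^\Delta\subseteq F^{\Delta+1}$. By Lemma 5.1 applied to $W$, we get
$\bar q\in TW\cap\bar Q_3=0$. So (c) holds.

Assume (c), so that $p=\omega-Tv$. Then $p(0)=T$ and $p(1)=L(0)+v(0)$. The
second observation applies to the class $\nu$ of $p$ in $W_2$. It shows that
$p(1)$ acts on $F^\Delta/F^{\Delta+1/2}$ as the scalar $\Delta$. As $p(1)$
preserves each $V_r$, it is semisimple, and its eigenspaces split the
filtration. As $v(0)$ is a derivation, the splitting is an isomorphism of
vertex algebras $W\cong V$, and it preserves the old weights. Let
$\omega'\in V_2$ be the image of $\nu$. It is a Virasoro element which
gives $V$ strong CFT-type. Since $(\omega'-\omega)(0)=0$, Lemma 5.1 gives
$\omega'-\omega\in TV_1$. This proves (a). $\Box$

\vspc
If (c) fails, there is $u\in\rad B$ with $\ell(u)=1$. By (\ref{PF}) we have
$u\in F^{3/2}$, so $u(0)F^\Delta\subseteq F^{\Delta+1/2}$, and $u(0)$ is
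nilpotent on each $V_r$. When $V$ is $\Z$-graded, $u(0)$ acts on the
contragredient module $V'$ by the transpose of
$-\sum_{k\ge0}(L(1)^ku)(-k)/k!$, and so $u(0)\ep=-\ep$. Hence
$V'\not\cong V$. In the terminology of \cite{DM}, $V$ has type $I$.

\section{Simple Vertex Operator Algebras which are not Shifts}

We now show that the degeneration in Theorem 4.1 cannot be dispensed with.
To make the result as strong as possible, call $\omega'\in V$ a
\emph{conformal vector of CFT-type} if $\omega'(0)=T$ and $\omega'(1)$ is
semisimple, with kernel $\C\vac$ and with all other eigenvalues of positive
real part. We do not assume that $\omega'$ is homogeneous.

\head{Lemma 6.1} Let $V$ be a simple vertex operator algebra, and let
$\bar V$ be its quotient by the span of all states $a(0)b$. If
$\dim\bigoplus_{n\le0}\bar V_n\ge2$, then $V$ has no conformal vector of
CFT-type.

\head{Proof} Suppose that $\omega'$ is one, and write
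$\omega'-\omega=\sum v_n$ with $v_n\in V_n$. Each $v_n(0)$ vanishes. By the
commutator formula, each $v_n(1)$ is then a derivation, so it acts on
$\bar V$. For $n\ne1$, Lemma 5.1 shows that $v_n(1)$ has the form $w(0)$, so
it acts on $\bar V$ as zero. Thus $\omega'(1)=L(0)+v_1(1)$ on $\bar V$, and
$v_1(1)$ lowers weights. So $\omega'(1)$ preserves
$\bigoplus_{n\le0}\bar V_n$ and has only nonpositive eigenvalues there. In
a quotient of $V$, such a subspace has dimension at most one. $\Box$

\vspc
Let $\C\alpha\oplus\C\beta$ carry the form with $(\alpha,\beta)=1$ and
$(\alpha,\alpha)=(\beta,\beta)=0$. Let
\[
\Pi=M(1)\otimes\C[\Z\alpha]
\]
be the half-lattice vertex algebra \cite{BDT}. Its standard Virasoro element
is $\omega_0=\alpha(-1)\beta(-1)\vac$, and we call the corresponding weight
the \emph{level}. Each $e^{j\alpha}$ has level zero, and $\alpha(0)=0$ on
$\Pi$. We shift by $-\beta$, setting
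\[
\omega_\Pi=\omega_0-\beta(-2)\vac,\qquad
L_\Pi(n)=L_0(n)+(n+1)\beta(n),
\]
where the $L_0(n)$ are the modes of $\omega_0$. The central charge is still
$2$, and $e^{j\alpha}$ now has weight $j$.

The subalgebra
$C=\bigoplus_j\C[\alpha(-1),\alpha(-2),\dots]e^{j\alpha}$ is stable under
$L_\Pi(n)$ for $n\ge-1$. By the commutator formula, the subalgebra $K$
generated by $C$ and $\omega_\Pi$ is therefore spanned by the states
\[
L_\Pi(-n_1)\cdots L_\Pi(-n_k)c\qquad(n_i\ge2,\ c\in C).
\]
It is graded by level. We write $K=\bigoplus_jK_j$, where $\beta(0)=j$ on
$K_j$. The level one part of $K_0$ is $\C\alpha$; the point of the
construction is that $\beta\notin K$. The algebra $K_0$ is the twisted
Heisenberg--Virasoro vertex algebra at level zero studied by Billig
\cite{B}, and this realization of it is found in \cite{AR}.

\vspc
Let $A$ be a simple vertex operator algebra of CFT-type with $A_1=0$.
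Suppose that $A=\bigoplus_{m\in\Z}A^m$ is graded by a \emph{charge} $m$,
which is additive under all products, with $\omega_A\in A^0$. Assume:
\begin{enumerate}
\item[(i)] for each $N$, only finitely many pairs $(n,m)$ satisfy
$A^m_n\ne0$ and $n-m\le N$;
\item[(ii)] if $n_0$ is the least weight of a state of nonzero charge, then
$A^{m_0}_{n_0}\ne0$ for some $m_0\ge n_0$.
\end{enumerate}
Define
\[
V=\bigoplus_mA^m\otimes K_{-m}\subseteq A\otimes\Pi,\qquad
\omega=\omega_A+\omega_\Pi .
\]
A state in $A^m_n\otimes K_{-m}$ of level $l$ has weight $n+l-m$. By (i),
$V$ is a vertex operator algebra.

\head{Proposition 6.2} $V$ is simple, and it has no conformal vector of
CFT-type.

\head{Proof} We first determine the states $w\in K_j$ which are killed by
$\alpha(n)$ and $L_\Pi(n)$ for all $n\ge1$. The conditions $\alpha(n)w=0$
say that $w$ involves no $\beta(-n)$. So $w=fe^{j\alpha}$, with $f$ a
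polynomial in the $\alpha(-n)$. On such states, for $n\geq 1$,
\[
L_\Pi(n)=n(n+1)\frac{\partial}{\partial\alpha(-n)}
+\sum_{i\ge1}(n+i)\,\alpha(-i)\frac{\partial}{\partial\alpha(-n-i)} .
\]
If $f$ is not constant and $n$ is the largest index occurring in $f$, then
$L_\Pi(n)w\ne0$. So $w\in\C e^{j\alpha}$.

Let $I$ be a nonzero ideal of $V$. It is stable under the modes of
$\vac\otimes\alpha$ and $\vac\otimes\omega_\Pi$. The positive modes lower
the level, so $I$ contains a nonzero state killed by all of them. By the
previous paragraph this state has the form $\sum_ma^m\otimes e^{-m\alpha}$.
Using $L_\Pi(0)$, we find $0\ne a\in A^m$ with $a\otimes e^{-m\alpha}\in I$.
For $b\in A^{-m}$ we have
\[
Y(b\otimes e^{m\alpha},z)(a\otimes e^{-m\alpha})
=Y(b,z)a\otimes\exp\Big(m\sum_{n\ge1}\frac{\alpha(-n)}{n}z^n\Big)\vac .
\]
The inverse of the exponential has coefficients which preserve $I$, so
$b(n)a\otimes\vac\in I$ for all $n$. Since $A$ is simple, $\vac$ is a linear
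combination of such states $b(n)a$. Hence $I=V$.

\vspc
For the second assertion we use the charge and the \emph{degree} $n+l$,
which is the weight for $\omega_A+\omega_0$. The span of the states $u(0)v$
is graded by both. The states of degree at most one are spanned by $\vac$
and $\alpha$. Take $0\ne a\in A^{m_0}_{n_0}$ and put
$x=a\otimes e^{-m_0\alpha}$. It has degree $n_0$ and weight $n_0-m_0\le0$.

Let $u,v$ be homogeneous for degree and charge. If $u(0)v$ has degree zero,
then one of $u,v$ is a multiple of $\vac$, so $u(0)v=0$. Suppose that
$u(0)v$ has degree $n_0$ and charge $m_0$. The degrees of $u$ and $v$ add up
to $n_0+1$. One of them has nonzero charge, and hence degree at least $n_0$.
So the other is a multiple of $\vac$ or of $\alpha$. In the latter case the
first has the form $a'\otimes e^{-m_0\alpha}$, and is killed by $\alpha(n)$
for all $n\ge0$. In either case $u(0)v=0$. Thus $\vac$ and $x$ are linearly
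independent in $\bar V$, and Lemma 6.1 applies. $\Box$

\head{Theorem 6.3} Let $c\in\C$. There are infinitely many pairwise
nonisomorphic simple vertex operator algebras of central charge $c$ which
have no conformal vector of CFT-type. Infinitely many of them have no
negative weights, and infinitely many of them have negative weights.

\head{Proof} Let $A$ be the even part of $r\ge2$ pairs of symplectic
fermions $\psi^\pm_1,\dots,\psi^\pm_r$. It is a simple vertex operator
algebra of CFT-type, with central charge $-2r$ and $A_1=0$ \cite{A}. Fix
$k\ge1$ and give $\psi_i^\pm$ the charge $\pm k$. The modes
$\psi_i^\pm(-n)$, $n\ge1$, anticommute. So a state of charge $kj$ has weight
at least $\max(|j|,j^2/2r)$, which gives (i). The state
$\psi_1^+(-1)\psi_2^+(-1)\vac$ gives (ii), with $n_0=2$ and $m_0=2k$. Thus
Proposition 6.2 applies.

If $k=1$ then $V$ has no negative weights, and $\dim V_0=2^{r-1}$. If
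$k\ge2$ then $V_{2-2k}\ne0$. Varying $r$, respectively $k$, gives infinitely
many nonisomorphic algebras. Finally, replace $\omega$ by
$\omega+s\alpha(-2)\vac$. This leaves the grading unchanged, because
$\alpha(0)=0$. It amounts to shifting $\omega_0$ by $h=s\alpha-\beta$, so the
central charge becomes
\[
-2r+2-12(h,h)=2-2r+24s
\]
(\cite{DM}, Section 3). This takes every value as $s$ varies. $\Box$

\vspc
In these examples $\alpha\in\rad B$ and $\ell(\alpha)=2$, in agreement with
Theorem 5.2. They have types $IA+$ and $IA-$ in the classification of
\cite{DM}.

\section{The Rational Case}

In the examples above, the state which violates condition (c) has trivial
zero mode. We show that this cannot happen in a rational theory.

\head{Proposition 7.1} Let $V$ be a simple rational vertex operator algebra.
If $u\in\rad B$ and $u(0)=0$, then $\ell(u)=0$.

\head{Proof} We use a variant of Li's operator $\Delta(u,z)$. Put
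\[
X(z)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}u(n)z^{-n},\qquad
\Delta_t(z)=e^{tX(z)}\quad(t\in\C).
\]
Since $u(0)=0$, the commutator formula gives
\[
[X(z),Y(a,x)]=Y(X(z+x)a,x),\qquad [T,X(z)]=-\partial_zX(z).
\]
Hence $\Delta_t(z)Y(a,x)=Y(\Delta_t(z+x)a,x)\Delta_t(z)$ and
$[T,\Delta_t(z)]=-\partial_z\Delta_t(z)$, while $\Delta_t(z)\vac=\vac$. By
\cite{L2}, these three identities imply that the fields
$Y(\Delta_t(z)a,z)$ make $V$ into a weak $V$-module. It is admissible for
the original grading.

Write $\Delta_t(z)\omega=\sum_{n\ge0}v_nz^{-n}$ with $v_n\in V_{2-n}$. On
the new module, $L(0)$ acts as $L_t=\sum_nv_n(1-n)$. The form $\ep$ kills
every term of this sum except $v_2(-1)$, so $\ep\circ L_t=\ep(v_2)\ep$. Now
\[
v_2=-\tfrac t2u(2)\omega+\tfrac{t^2}2u(1)^2\omega .
\]
We have $\ep\circ u(1)=0$, and $\ep(u(2)\omega)=-\ell(u)$ by (\ref{ses}).
Therefore $t\ell(u)/2$ is an eigenvalue of $L_t$ on $V_0$, for every $t$.
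But a rational vertex operator algebra has only finitely many simple
admissible modules, and they are ordinary \cite{DLM}. So the eigenvalues of
$L(0)$ on admissible modules form a countable set. Hence $\ell(u)=0$. $\Box$

\vspc
By Theorem 5.2 and Proposition 7.1, a simple rational vertex operator
algebra is a shift of a theory of strong CFT-type unless it contains a state
$u\in\rad B$ with $\ell(u)=1$ and with $u(0)$ nonzero and locally nilpotent.
For regular $V$ of CFT-type, such a state is excluded by \cite{SY},
Proposition 3.2. We have not been able to exclude it using rationality
alone.

\head{Question} Let $V$ be a simple rational vertex operator algebra. Must
$\ell$ vanish on the radical of $B$?

\begin{thebibliography}{DLM}

\bibitem[A]{A} T. Abe, A $\Z_2$-orbifold model of the symplectic fermionic
vertex operator superalgebra, \emph{Math. Z.} {\bf 255} (2007), 755--792.

\bibitem[AR]{AR} D. Adamovi\'c and G. Radobolja, Free field realization of
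the twisted Heisenberg--Virasoro algebra at level zero and its applications,
\emph{J. Pure Appl. Algebra} {\bf 219} (2015), 4322--4342.

\bibitem[BDT]{BDT} S. Berman, C. Dong and S. Tan, Representations of a class
of lattice type vertex algebras, \emph{J. Pure Appl. Algebra} {\bf 176}
(2002), 27--47.

\bibitem[B]{B} Y. Billig, Representations of the twisted
Heisenberg--Virasoro algebra at level zero, \emph{Canad. Math. Bull.}
{\bf 46} (2003), 529--537.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Twisted representations of
vertex operator algebras, \emph{Math. Ann.} {\bf 310} (1998), 571--600.

\bibitem[DM]{DM} C. Dong and G. Mason, Shifted vertex operator algebras,
arXiv:math/0411526.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator
Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[L1]{L1} H. Li, Symmetric invariant bilinear forms on vertex operator
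algebras, \emph{J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[L2]{L2} H. Li, The physics superselection principle in vertex
operator algebra theory, \emph{J. Algebra} {\bf 196} (1997), 436--457.

\bibitem[L3]{L3} H. Li, Abelianizing vertex algebras, \emph{Comm. Math.
Phys.} {\bf 259} (2005), 391--411.

\bibitem[MY]{MY} G. Mason and G. Yamskulna, On the structure of
$\mathbf{N}$-graded vertex operator algebras, arXiv:1310.0545.

\bibitem[M]{M} Y. Moriwaki, On classification of conformal vectors in vertex
operator algebra and the vertex algebra automorphism group,
arXiv:1810.04899.

\bibitem[SY]{SY} J. Sun and R. Yang, Regularity of vertex operator algebras
and their fixed-point subalgebras, arXiv:2612.16197.

\bibitem[WY]{WY} H. Wang and J. Yang, Equivalence between rationality and
modular invariance under $C_2$-cofiniteness, arXiv:2610.36565.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
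algebras, \emph{J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
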